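\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\bR}{\overline R}
\newcommand{\bE}{\overline E}
\newcommand{\hl}{h^{\mathrm{lin}}}
\newcommand{\spt}{\operatorname{Spt}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
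\title{Optimal linearization estimates for the Monge-Amp\`ere equation between two rough measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the averaged displacement of an optimal coupling between two arbitrary measures with the gradient of the solution to the Poisson equation. No condition is imposed below the macroscopic scale. The error is the sum of a quadratic potential of the data and of a term describing the interaction of the two measures, and both are optimal. For a Lebesgue target the second term vanishes, and we obtain the linearization theorem of Goldman, Huesmann and Otto without its growth condition. For a rough target this term shows that their estimate does not extend as it stands. We then prove that the resulting loss disappears after averaging in space, and that a weak estimate with an algebraic rate holds for independent random samples. This justifies the linearization of the bipartite matching problem at the microscopic and mesoscopic scales.
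\end{abstract}

\tableofcontents

\section{Introduction}

Goldman, Huesmann and Otto \cite{GHO} quantified, at all scales, the linearization of the Monge-Amp\`ere equation to the Poisson equation. Their theorem concerns couplings between a rough measure and the Lebesgue measure, under a growth condition on the data. We remove both restrictions and find the optimal error. The case of a single rough measure is the easiest to state, so we begin with it.

Let $d\ge2$. Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and put $\eta_R:=R^{-d}\eta(\cdot/R)$. For a coupling $\pi$ with first marginal $\mu$, the mean displacement at scale $R$ is
\begin{equation}\label{defh}
h_R:=\Big(\int\eta_R\,d\mu\Big)^{-1}\int\eta_R(x)(y-x)\,d\pi,\qquad\text{provided }\int\eta_R\,d\mu>0.
\end{equation}
In an open ball $B$, we measure the deviation of $\mu$ from the Lebesgue measure by
\begin{equation}\label{defD}
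D_\mu(B):=\frac1{|B|}\inf\Big\{\int|x-x'|^2d\sigma\ :\ \sigma_1=\mu\text{ and }\sigma_2=dx\text{ in }B\Big\},
\end{equation}
where $\sigma_1,\sigma_2$ are the marginals of $\sigma\ge0$. Up to normalization, this is the square of the distance of Figalli and Gigli \cite{FG}. It is bounded by the data term used in \cite{GHO}, see Lemma \ref{lem:data}.

\begin{corollary}\label{cor}
Let $\mu$ be any positive measure on $B_{\bR}$ of mass $|B_{\bR}|$, and let $\pi$ be its optimal coupling with the Lebesgue measure on $B_{\bR}$. Let $u$ solve $\Delta u=\mu-1$ in $B_{\bR}$ with $\nu\cdot\nabla u=0$ on $\partial B_{\bR}$. Then, for every $0<R\le\bR/40$ for which $h_R$ is defined,\footnote{We write $A\les B$ for $A\le CB$, and $A\ll B$ in an assumption for $A\le B/C$. The constant $C$ depends only on $d$, $\eta$ and the exponents in the statement.}
\begin{equation}\label{eq:cor}
\Big|h_R-\int\eta_R\nabla u\Big|\les\frac1{\bR^{\,d+1}}\int|x-y|^2d\pi+\int_R^{\bR}\frac{D_\mu(B_s)}{s^2}\,ds.
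\end{equation}
\end{corollary}

There is no smallness or growth assumption, and $R$ may be arbitrarily small. In this respect \eqref{eq:cor} resembles the pointwise potential estimates for nonlinear elliptic equations \cite{KM}. Suppose that the data grow like $s^\alpha$. For $\alpha<1$ the error is $R^{\alpha-1}$, as in \cite[Cor.~1.1]{GHO}. It is $\log(\bR/R)$ for $\alpha=1$ and $\bR^{\alpha-1}$ for $1<\alpha<2$, which is still much smaller than the displacement scale $\bR^{\alpha/2}$.

\medskip
We turn to two rough measures. Let $\pi$ be a measure on $\R^d\times\R^d$ with cyclically monotone support and locally finite marginals $\mu$ and $\lambda$. Let $0<R\le R_0:=\bR/20$, and assume that $h:=h_R$ is defined and that
\[
\bE:=\frac1{|B_{\bR}|}\int_{B_{\bR}\times\R^d}|x-y|^2d\pi<\infty .
\]
The mass in $B_R$ arrives near $h$, so this is where we look at $\lambda$:
\[
D(s):=D_\mu(B_s)+D_\lambda(B_s(h)),\qquad D_*(s):=\min\{D_\mu(B_s),D_\lambda(B_s(h))\}.
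\]
Fix $\gamma\in(1,2)$ and define the envelope of the data and the associated potential by
\begin{align}
\beta(s)&:=\Big(\frac s{\bR}\Big)^\gamma\bE+\sup_{s\le t\le\bR}\Big(\frac st\Big)^\gamma D(t),\label{defbeta}\\
\cP&:=\int_R^{\bR}\Big(\frac{\beta(s)}s+\beta(s)^{\frac16}D_*(s)^{\frac13}\Big)\frac{ds}s.\label{defP}
\end{align}
Finally, let $u$ be any distributional solution of $\Delta u=\mu-\lambda(\cdot+h)$ in $B_{\bR}$ and set
\begin{equation}\label{defhl}
\hl:=\int\eta_{R_0}(x)(y-x)\,d\pi+\int(\eta_R-\eta_{R_0})\nabla u.
\end{equation}
By the mean value property, $\hl$ does not depend on the choice of $u$. Its first term takes the place of a boundary condition. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $\bE+D(\bR)\ll\bR^2$. Then
\begin{equation}\label{weak}
|h_R-\hl|\les\cP,
\end{equation}
and every $(x,y)\in\spt\pi$ with $x\in B_{5R}$ or $y\in B_{5R}(h)$ satisfies
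\begin{equation}\label{strong}
|y-x-\hl|\les R\Big(\frac{\beta(R)}{R^2}\Big)^{\frac1{d+2}}+\cP.
\end{equation}
\end{theorem}

\begin{remark}
The envelope costs nothing in the first part of $\cP$:
\begin{equation}\label{Q}
\cQ:=\int_R^{\bR}\frac{\beta(s)}{s^2}\,ds\les\frac{\bE+D(\bR)}{\bR}+\int_R^{\bR}\frac{D(s)}{s^2}\,ds .
\end{equation}
If either marginal is the Lebesgue measure, then $D_*=0$ and $\cP=\cQ$. If moreover $D$ and $\bE$ are bounded by a rate $\beta_0$ satisfying the growth condition of \cite[Th.~1.2]{GHO}, then $\cP\les\beta_0(R)/R$, and \eqref{weak} and \eqref{strong} give the weak and strong bounds found there.
\end{remark}

Neither term in $\cP$ can be improved, whatever the rates of the two measures.

\begin{theorem}\label{thm:opt}
Let $R\ll\bR$. Let $0\le\beta_2\le\beta_1$ be nondecreasing on $[R,\bR]$, with $s^{-\gamma}\beta_i(s)$ nonincreasing and $\beta_1(R)\ll R^2$. Then there is a coupling $\pi$ as above such that $y=x$ on $\spt\pi\cap(B_R\times\R^d)$, so that $h_R=0$, and such that
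\[
\bE\les\beta_1(\bR),\qquad D_\mu(B_s)\les\beta_1(s),\qquad D_\lambda(B_s)\les\beta_2(s)\qquad(R\le s\le\bR),
\]
while
\[
|h_R-\hl|\ges\int_R^{\bR}\Big(\frac{\beta_1(s)}s+\beta_1(s)^{\frac16}\beta_2(s)^{\frac13}\Big)\frac{ds}s .
\]
\end{theorem}

Take for instance $\beta_1=\beta_2=1$. The error is then of order $\log(\bR/R)$, against $1/R$ for a Lebesgue target. So both estimates of \cite[Th.~1.2]{GHO} fail for two rough measures, even when each is obtained from the Lebesgue measure by moving mass over a bounded distance.

\medskip
This loss can only occur at exceptional points. We show this in the periodic setting, which is the one used for the matching problem. Let $L\ge1$ and $Q_L:=[-\frac L2,\frac L2)^d$. Let $\mu,\lambda$ be $L\Z^d$-periodic with mass $L^d$ in $Q_L$, and let $\pi$ be the periodic lift of an optimal coupling on the torus. Let $u_\mu$ be the periodic solution of $\Delta u_\mu=\mu-1$. For $\alpha\in(0,1)$ put
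\[
U_{\mu,R}:=\eta_R*\nabla u_\mu,\qquad U_\mu:=U_{\mu,1},\qquad A_\mu(z):=1+\sup_{s\ge1}s^{-\alpha}D_\mu(B_s(z)),
\]
and likewise for $\lambda$.

\begin{theorem}\label{thm:av}
For every $1<p<\infty$ there is $q=q(d,p)$ such that
\[
\frac1{L^d}\int_{Q_L\times\R^d}|y-x-U_\mu(x)+U_\lambda(y)|^p\,d\pi\les\fint_{Q_L}\big(A_\mu^q+A_\lambda^q\big).
\]
\end{theorem}

For independent random points we also recover a weak estimate. By Theorem \ref{thm:opt}, it cannot follow from bounds on the data alone.

\begin{theorem}\label{thm:match}
Let $n=L^d$ be an integer. Let $\mu=\sum_{i\le n}\delta_{X_i}$ and $\lambda=\sum_{i\le n}\delta_{Y_i}$, extended periodically, where all the points are independent and uniform in $Q_L$.
\begin{itemize}
\item[(i)] For every $1<p<\infty$,
\[
\EE\,\frac1n\int_{Q_L\times\R^d}|y-x-U_\mu(x)+U_\lambda(y)|^p\,d\pi\les1 .
\]
If $d\ge3$, then also $\EE\,\frac1n\int_{Q_L\times\R^d}|y-x|^p\,d\pi\les1$.
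\item[(ii)] Let $\kappa_d:=\min\{1,\frac{d-1}3\}$. For every $\delta>0$ and $1\le R\le L$,
\[
\EE\Big[\mathbf 1_{\{\int\eta_R d\mu>0\}}\big|h_R-U_{\mu,R}(0)+U_{\lambda,R}(h_R)\big|\Big]\les R^{\delta-\kappa_d}.
\]
\end{itemize}
\end{theorem}

The error in (i) is of the order of the distance between neighboring points. In dimensions two and three, the error in (ii) is of lower order than the fluctuations of the linear problem at scale $R$, which have size $R^{1-d/2}$. This confirms the ansatz of Caracciolo et al.\ \cite{CLPS} for the bipartite displacement at all mesoscopic scales. We do not claim that $\kappa_d$ is optimal.

\subsection{Strategy of the proofs}

Let $\psi$ be a convex potential of $\pi$ and $V:=\nabla\psi-\id$. Up to quadratic terms, the flux of $\pi$ has divergence $\mu-\lambda$. If $\mu$ is the Lebesgue measure, the flux is $V\,dx$ and thus has no curl. If both measures are rough, they can charge the set where $V$ jumps, and the flux need not be close to any gradient. Lemma \ref{lem:flux} quantifies this defect and is the source of the exponents $\frac16$ and $\frac13$.

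Together with a Caccioppoli inequality for $\psi$, this lemma gives a short proof of harmonic approximation, and then a Campanato iteration. We identify the shift by differentiating the mean displacement with respect to the scale. This uses only the test field $x\eta_s(x)$, so no good radii or boundary fluxes are needed. Hardy's inequality sums the errors, and a stopping scale removes the smallness conditions.

For Theorem \ref{thm:av} we write the sum of the defects over all scales as a Calder\'on-Zygmund operator applied to a paraproduct, in the spirit of \cite{Bony}. For Theorem \ref{thm:match}(ii) we observe that the defect is the derivative of the matching cost along a volume-preserving flow. Such a flow leaves the law of the sample unchanged.

\subsection{Comparison with earlier work}

The Campanato scheme for the displacement comes from \cite{GO,GHO}. So do the gluing of the coupling to the data and the use of the div-curl structure; see also \cite{KO}. The harmonic approximation theorem of \cite{GHO} allows two arbitrary measures, but the identification of the shift requires a Lebesgue target. In \cite{GHO2} this is singled out as the obstacle to treating the bipartite problem.

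Goldman, Koch and Trevisan \cite{GKT} recently carried out the iteration for two rough measures with bounded data, for $d\ge3$ and all costs $|x-y|^p$ with $p\ge2$. They do not identify the shift. They bound the moments of the bipartite displacement by $(\log L)^{1+1/d}$, which proves a conjecture of \cite{DMT} on the torus up to this factor. Theorem \ref{thm:match}(i) removes the logarithm for the quadratic cost.

For $\lambda=dx$, the analogs of Theorem \ref{thm:match}(ii) and of Theorem \ref{thm:match}(i) with $d=p=2$ are proved in \cite{GH} and \cite{GHO2} respectively. Earlier estimates on the planar coupling \cite{AGT,CM}, which build on \cite{AST}, have an error exceeding the microscopic scale by a power of $\log n$.

Three further ingredients have precedents. The $L^\infty$ bound in Lemma \ref{lem:mono} is of the type found in \cite{BJR,GO,GHO}. Integral bounds on the local oscillation of $\partial\psi$, and an exponent $\frac13$, appear in the stability result of Carlier, Delalande and M\'erigot \cite{CDM}. The Hoeffding decomposition was applied to the semi-discrete matching cost by Feng and Mordant \cite{FM}.

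\section{Preliminaries}

\subsection{Notation}

By Rockafellar's theorem, $\spt\pi$ lies in the graph $\Gamma$ of the subdifferential of a convex lower semicontinuous function $\psi$, see \cite[Ch.~2]{Vil}. We put $\phi:=\psi-\frac12|x|^2$ and $V:=\nabla\phi$. Replacing $y$ by $y-c$ preserves this structure, and turns $V$ into $V-c$ and $\lambda$ into $\lambda(\cdot+c)$. We write $M$ for the Hardy-Littlewood maximal operator. As in \cite{GHO}, $W_O(\mu,\kappa)$ is the $2$-Wasserstein distance between the restrictions to $O$ of $\mu$ and of the constant density $\kappa=\mu(O)/|O|$.

\subsection{The data term}

\begin{lemma}\label{lem:data}
Let $B$ be a ball of radius $s$.
\begin{itemize}
\item[(i)] If $B'\subset B$, then $|B'|D_\mu(B')\le|B|D_\mu(B)$.
\item[(ii)] The infimum in \eqref{defD} is attained by a measure with monotone support.
\item[(iii)] For $\zeta\in C^2_c(B)$,
\begin{equation}\label{test}
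\Big|\int\zeta\,d(\mu-1)\Big|\les s^d\sup|\nabla^2\zeta|\,\Big(s\sqrt{D_\mu(B)}+D_\mu(B)\Big).
\end{equation}
\item[(iv)] If $O$ is $B$ or its circumscribed cube, then $D_\mu(B)\les s^{-d}W_O^2(\mu,\kappa)+s^2(\kappa-1)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) holds by definition. For (ii), we may discard the pairs with no point in $B$ and project the others onto $\overline B\times\overline B$. A minimizer then exists by compactness. It is an optimal coupling of its own marginals, so its support is monotone. For (iii), expand $\zeta(x)-\zeta(x')$ around $x'$, integrate against $\sigma$ and use the Cauchy-Schwarz inequality.

For (iv), let $B=B_s$. If $\kappa\in[\frac12,2]$, compose the optimal coupling for $W_O(\mu,\kappa)$ with $x'\mapsto\kappa^{1/d}x'$, and couple the part of $B$ left uncovered to $\partial B$. Otherwise couple everything to $\partial B$, which gives $D_\mu(B)\les s^2(1+\kappa)\les s^2(\kappa-1)^2$.
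\end{proof}

\subsection{A Lipschitz majorant for the displacement}

\begin{lemma}\label{lem:mono}
Let $\Gamma\subset\R^d\times\R^d$ be a monotone set and $f(z):=\operatorname{dist}((z,z),\Gamma)$. Assume that $F:=\int_{B_{10}}f^2\ll1$. Let $\Gamma'$ be the set of $(x,y)\in\Gamma$ such that the segment $[x,y]$ meets $B_8$. Then there is a $1$-Lipschitz function $\delta\ge0$ with
\[
|x-y|\le\min\{\delta(x),\delta(y)\}\ \text{ on }\Gamma',\qquad\sup\delta\les F^{\frac1{d+2}},\qquad\int\delta^2\les F.
\]
If $\Gamma$ is the graph of $\partial\psi$, then $\psi$ and its conjugate $\psi^*$ are finite in $B_8$.
\end{lemma}

\begin{proof}
Since $f$ is $\sqrt2$-Lipschitz, $\sup_{B_9}f\les F^{1/(d+2)}$. The domains of $\psi$ and $\psi^*$ are convex, so the last statement follows.

We claim that
\begin{equation}\label{segment}
f(z)\ge\tfrac13\min\{|z-x|,|z-y|\}\qquad\text{for }(x,y)\in\Gamma,\ z\in[x,y].
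\end{equation}
Write $x=z-t_1e$ and $y=z+t_2e$ with $|e|=1$ and $t_1,t_2>0$. If $|a|,|b|\le\frac13\min\{t_1,t_2\}$, then
\[
(a+t_1e)\cdot(b-t_2e)\le t_1t_2\big(\tfrac19+\tfrac13+\tfrac13-1\big)<0 .
\]
By monotonicity $(z+a,z+b)\notin\Gamma$, which proves \eqref{segment}.

If $(x,y)\in\Gamma'$ and $|x-y|\ge2t$ with $t\le1$, then $[x,y]$ contains a point of $B_9$ at distance at least $t$ from both ends. Thus \eqref{segment} gives $|x-y|\les F^{1/(d+2)}$ on $\Gamma'$. Define
\[
\delta(z):=\sup_{(x,y)\in\Gamma'}\Big(2|x-y|-\Big|z-\frac{x+y}2\Big|\Big)_+ .
\]
Only the $L^2$ bound remains to be checked. If $\delta(z)>0$, there is a pair in $\Gamma'$ with length $\ell\ge\delta(z)/4$ and with midpoint $m$ satisfying $|z-m|\le2\ell$. By \eqref{segment}, $f(m)\ge\ell/6$. Hence $f\ge\ell/12$ in $B_{\ell/20}(m)\subset B_{10}$. Therefore $\delta\les M(f\mathbf 1_{B_{10}})$, and the maximal theorem concludes the proof.
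\end{proof}

\subsection{The flux and the gradient}

In this subsection we abbreviate $D_\mu:=D_\mu(B_{10})$ and $D_\lambda:=D_\lambda(B_{10})$. We assume that $\psi$ is finite in $B_{10}$ and that
\begin{equation}\label{H}
N:=\fint_{B_{10}}|V|^2+D_\mu+D_\lambda\ll1.
\end{equation}
Since $f\le|V|$, Lemma \ref{lem:mono} applies to $\Gamma$ with $F\les N$; let $\delta$ be the resulting majorant. The lemma also applies to the supports of the minimizers for $D_\mu$ and $D_\lambda$, since there $f(x')\le|x-x'|$ and the second marginal is the Lebesgue measure in $B_{10}$.

Gluing these two minimizers to the restriction of $\pi$ to $B_7\times\R^d$, we obtain a measure $\Q$ on quadruples $(x',x,y,y')$. The four points are within distance $\frac12$ of each other. The laws of $x'$ and $y'$ are bounded by the Lebesgue measure and agree with it in $B_6$. Using $|x-y|\le\delta(x')+|x-x'|$ for the last bound, we have
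\begin{equation}\label{glue}
\int|x-x'|^2d\Q\les D_\mu,\qquad\int|y-y'|^2d\Q\les D_\lambda,\qquad\int|x-y|^2d\Q\les N.
\end{equation}

\begin{lemma}\label{lem:flux}
Assume \eqref{H}, and let $\xi\in C^1_c(B_5)^d$ with $|\nabla\xi|\le1$. Then
\begin{equation}\label{flux}
\Big|\int\xi(x)\cdot(y-x)\,d\pi-\int\xi\cdot V\Big|\les N^{\frac16}D_\mu^{\frac13}.
\end{equation}
If $\nabla\cdot\xi=0$, then
\begin{equation}\label{curl}
\Big|\int\xi(x)\cdot(y-x)\,d\pi\Big|\les N+N^{\frac16}\min\{D_\mu,D_\lambda\}^{\frac13}.
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1.} For $z\in B_5$ and $r\le\frac12$, let $O_r(z)$ be the diameter of $\partial\psi(\overline B_r(z))$. We claim that
\begin{equation}\label{osc}
\int_{B_5}O_r\les r,\qquad\int_{B_5}O_r^2\les r(\sqrt N+r).
\end{equation}
A convex function $g$ satisfies $\sup_{\overline B_r}|\partial g|\les r^{-1}\fint_{B_{2r}}|g|$, see \cite[Sec.~6.3]{EG}. Apply this to $\psi$ minus an affine function, and use Poincar\'e's inequality twice together with $|\nabla^2\psi|\les\Delta\psi$. This gives the first of the two bounds
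\begin{equation}\label{osc2}
O_r(z)\les r^{1-d}\Delta\psi(B_{2r}(z)),\qquad O_r(z)\le2\delta(z)+4r .
\end{equation}
The second one follows from Lemma \ref{lem:mono}. By Fubini's theorem and the Lipschitz continuity of $\delta$, the two integrals in \eqref{osc} are thus $\les r\,\Delta\psi(B_6)$ and $\les r\int_{B_6}(\delta+r)\,d\Delta\psi$ respectively. Let $\chi\in C_c^\infty(B_7)$ be a cutoff for $B_6$. Since $\Delta\psi=d+\nabla\cdot V$, we have $\Delta\psi(B_6)\les1$ and
\[
\int\chi\delta\,d\Delta\psi=d\int\chi\delta-\int\nabla(\chi\delta)\cdot V\les\sqrt N .
\]
This proves \eqref{osc}.

\medskip
{\sc Step 2.} Let $w:=|x-x'|$ and $t:=N^{1/6}D_\mu^{1/3}$, so that $\sqrt{D_\mu}\le t\le\sqrt N$. We may assume that $D_\mu>0$, since otherwise $y-x=V(x)$ almost everywhere. The difference in \eqref{flux} equals
\[
\int(\xi(x)-\xi(x'))\cdot(y-x)\,d\Q+\int\xi(x')\cdot(y-x-V(x'))\,d\Q .
\]
The first integral is $\les\sqrt{D_\mu N}\le t$. In the second one, $|y-x-V(x')|\le w+O_w(x')$, and $\int w\,d\Q\les t$. It remains to integrate $O_w(x')$ over $\{x'\in B_5\}$.

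By \eqref{osc}, the set $\{w\le t\}$ contributes $\les t$. Let $r=2^kt\le2\sqrt N$ with $k\ge1$. The set $\{r/2<w\le r\}$ has measure $\les D_\mu/r^2$, so by Cauchy-Schwarz and \eqref{osc} it contributes $\les\sqrt{D_\mu}\,N^{1/4}r^{-1/2}$. The sum over $k$ is $\les\sqrt{D_\mu}\,N^{1/4}t^{-1/2}=t$. Finally, $\{w>\sqrt N\}$ has measure $\les D_\mu/N$. By the second bound in \eqref{osc2}, it contributes $\les\sqrt{D_\mu}\le t$. This proves \eqref{flux}.

\medskip
{\sc Step 3.} If $\nabla\cdot\xi=0$, then $\int\xi\cdot V=0$, and \eqref{flux} gives \eqref{curl} when $D_\mu\le D_\lambda$. In the other case, replace $\xi(x)$ by $\xi(y)$, at a cost $\les N$. Then repeat Steps 1 and 2 with $(y,y',\psi^*)$ in place of $(x,x',\psi)$. This is legitimate because $|\nabla\psi^*-\id|\le\delta$ in $B_8$.
\end{proof}

\section{Harmonic approximation and the Campanato iteration}

\subsection{The one-step improvement}

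We keep the notation of \eqref{H}, and start with a Caccioppoli inequality.

\begin{lemma}\label{lem:cacc}
Under \eqref{H}, for every constant $m$,
\[
\int_{B_1}|V|^2\les\sqrt N\Big(\|\phi-m\|_{L^2(B_6)}+\sqrt{D_\mu+D_\lambda}\Big).
\]
\end{lemma}

\begin{proof}
We may take $m=0$. The convexity of $\psi$ at $x$ and at $x'$ gives, $\Q$-almost everywhere,
\begin{align*}
\phi(y')&\ge\phi(x)+\tfrac12|x-y|^2-\tfrac12|y-y'|^2,\\
\phi(x)&\ge\phi(x')-|V(x')||x-x'|-\tfrac12|x-x'|^2.
\end{align*}
Add these inequalities, multiply by $\chi(x')$, where $\chi\in C_c^\infty(B_5)$ is a cutoff for $B_4$, and integrate. Since $x'$ and $y'$ have the same law in $B_6$,
\[
\int\chi(x')(\phi(y')-\phi(x'))\,d\Q=\int(\chi(x')-\chi(y'))\phi(y')\,d\Q\les\sqrt N\|\phi\|_{L^2(B_6)} .
\]
By \eqref{glue}, $\int\chi(x')|x-y|^2d\Q$ therefore obeys the claimed bound. So does $\int_{B_4}f^2$, because $f(x')\le2|x-x'|+|x-y|$. Finally, Lemma \ref{lem:mono} rescaled to $B_4$ gives $\int_{B_1}|V|^2\les\int_{B_4}f^2$.
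\end{proof}

\begin{proposition}\label{prop:step}
There are $\theta\in(0,1)$ and $\eps_1,C>0$ such that $N\le\eps_1$ implies
\[
\inf_{c\in\R^d}\fint_{B_{10\theta}}|V-c|^2\le\frac{\theta^\gamma}2\fint_{B_{10}}|V|^2+C(D_\mu+D_\lambda).
\]
\end{proposition}

\begin{proof}
The value of $\theta$ is fixed below and depends only on $d$ and $\gamma$. Suppose that the inequality fails with $C=n$ for couplings $\pi_n$ with $N_n\to0$. Let $\cE_n:=\fint_{B_{10}}|V_n|^2$, and let $D_n$ be the sum of the two data terms. The left-hand side is at most $\theta^{-d}\cE_n$, so $D_n=o(\cE_n)$. Normalize $\phi_n$ to have mean zero in $B_{10}$. Along a subsequence, $\phi_n/\sqrt{\cE_n}$ converges to some $\Phi$, weakly in $H^1(B_{10})$ and strongly in $L^2(B_{10})$.

For $\zeta\in C^\infty_c(B_5)$, we use successively \eqref{flux}, Taylor's formula with \eqref{glue}, and \eqref{test}:
\[
\int\nabla\zeta\cdot V_n=\int\nabla\zeta(x)\cdot(y-x)\,d\pi_n+o(\sqrt{\cE_n})=\int\zeta\,d(\lambda_n-\mu_n)+o(\sqrt{\cE_n})=o(\sqrt{\cE_n}).
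\]
Thus $\Phi$ is harmonic in $B_5$, and $|\Phi(x)-\Phi(0)-\nabla\Phi(0)\cdot x|\les|x|^2$ in $B_1$. Put
\[
c_n:=\sqrt{\cE_n}\,\nabla\Phi(0),\qquad b(r):=\limsup_n\cE_n^{-1}\fint_{B_r}|V_n-c_n|^2 .
\]
For fixed $r\le1$, apply Lemma \ref{lem:cacc}, rescaled to $B_r$, to the couplings shifted by $c_n$. Their data terms are $o(\cE_n)$ by Lemma \ref{lem:data}(i). In the limit we get $b(r/10)\les r\sqrt{b(r)}$. Since $b(1)\les1$, induction gives $b(10^{-j})\le C_d10^{-2j}$ for all $j\ge0$. This is a contradiction if $\theta=10^{-j-1}$ is so small that $100\,C_d\theta^2<\theta^\gamma/2$.
\end{proof}

\subsection{The iteration}

By definition, $s^{-\gamma}\beta(s)$ is nonincreasing. Together with Lemma \ref{lem:data}(i), this shows that
\begin{equation}\label{doubling}
\beta(s)\sim\beta(t)\qquad\text{for }s\le t\le\min\{2s,\bR\}.
\end{equation}
Given $h$, we write $\#_s:=(B_{5s}\times\R^d)\cup(\R^d\times B_{5s}(h))$.

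\begin{proposition}\label{prop:camp}
There is $\eps_0>0$ with the following property. Let $0<r\le R_0$, and let $h$ be any vector in the closed convex hull of $\{y-x:(x,y)\in\Gamma,\ x\in B_r\}$. Define $\beta$ with this $h$, and assume that $\beta(r)\le\eps_0r^2$. Then $\psi$ is finite in $B_{10R_0}$. For $s\in[r,R_0]$ and $c_s:=\fint_{B_{10s}}V$ we have
\begin{gather}
\fint_{B_{10s}}|V-c_s|^2+D_\mu(B_{10s})+D_\lambda(B_{10s}(c_s))\les\beta(s),\label{c1}\\
|y-x-h|\les s\big(\beta(s)/s^2\big)^{\frac1{d+2}}\quad\text{on }\Gamma\cap\#_s,\qquad|h-c_s|\le s,\label{c2}\\
\pi(\#_s)\les s^d,\qquad\int_{\#_s}|y-x-c_s|^2d\pi\les s^d\beta(s),\label{c3}\\
|c_s-c_r|\les\sqrt{\beta(r)}+\int_r^s\sqrt{\beta(t)}\,\frac{dt}t,\qquad|c_{R_0}|^2\les\beta(\bR).\label{c4}
\end{gather}
\end{proposition}

\begin{proof}
Note that $\beta(s)\le\eps_0s^2$ for all $s\ge r$. Apply Lemma \ref{lem:mono} to the minimizer for $D_\mu(B_{\bR})$. It shows that $x'\in B_{4\bR/5}$ forces $x\in B_{\bR}$. Gluing this minimizer to $\pi$ and using $f(x')\le2|x-x'|+|x-y|$, we find $\fint_{B_{4\bR/5}}f^2\les\beta(\bR)$. A second application of the lemma shows that $\psi$ is finite in $B_{\bR/2}=B_{10R_0}$ and that $\fint_{B_{10R_0}}|V|^2\les\beta(\bR)$.

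Let $\cE(s):=\fint_{B_{10s}}|V-c_s|^2$. Suppose that $\cE(s)\le C_0\beta(s)$ for some $s\in[r,R_0]$, where $\eps_0$ is small in terms of $C_0$. By Lemma \ref{lem:mono}, every $(x,y)\in\Gamma$ with $x\in B_{8s}$ or $y\in B_{8s}(c_s)$ satisfies
\begin{equation}\label{Linf}
|y-x-c_s|\les s\big(\cE(s)/s^2\big)^{\frac1{d+2}} .
\end{equation}
By the assumption on $h$, the same bound holds for $|h-c_s|$. In particular $|h-c_s|\le s$, so that $B_{10s}(c_s)\subset B_{20s}(h)$. By Lemma \ref{lem:data}(i),
\begin{equation}\label{datashift}
D_\mu(B_{10s})\les D_\mu(B_{20s}),\qquad D_\lambda(B_{10s}(c_s))\les D_\lambda(B_{20s}(h)).
\end{equation}
Both are $\les\beta(s)$, with a constant independent of $C_0$. Proposition \ref{prop:step} now gives
\[
\cE(\theta s)\le\big(\tfrac12\theta^\gamma C_0+C\big)\beta(s)\le C_0\beta(\theta s),
\]
provided $C_0\ge2C\theta^{-\gamma}$. By induction, $\cE(s)\les\beta(s)$ for $s=\theta^kR_0\ge r$, and hence for all $s\in[r,R_0]$.

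Estimates \eqref{c1} and \eqref{c2} follow from \eqref{datashift} and \eqref{Linf}. The pairs in $\Gamma\cap\#_s$ have $x\in B_{7s}$, so \eqref{c3} follows from \eqref{glue}. Finally, \eqref{c1} gives $|c_s-c_t|\les\sqrt{\beta(s)}$ for $s\le t\le2s$, and summation yields \eqref{c4}.
\end{proof}

\section{Quantitative bounds on the displacement}

\subsection{Differentiation with respect to the scale}

Put
\[
k_s(x):=x\,\eta_s(x),\qquad\Xi_s:=(\nabla\cdot k_s)\,\mathrm{Id}-\nabla k_s .
\]
Then $-s\partial_s\eta_s=\nabla\cdot k_s$. Since $\eta$ is radial, $k_s$ is the gradient of a function in $C_c^\infty(B_s)$. Hence the rows of $\Xi_s$ are divergence free, and $\int(\nabla\cdot k_s)\nabla u=-\int k_s\Delta u$. This gives
\begin{equation}\label{linear}
\int(\eta_r-\eta_{r'})\nabla u=\int_r^{r'}\ell(s)\frac{ds}s,\qquad\ell(s):=\int k_s(y-h)\,d\lambda-\int k_s(x)\,d\mu .
\end{equation}
On the nonlinear side, put $v:=y-x-h$ and $m(s):=\int\eta_s(x)v\,d\pi$. Then
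\begin{equation}\label{ode}
-s\,m'(s)=\int\nabla k_s(x)v\,d\pi+\int\Xi_s(x)v\,d\pi .
\end{equation}
Since $\ell(s)=\int(k_s(x+v)-k_s(x))\,d\pi$, Taylor's formula yields
\begin{equation}\label{taylor}
\Big|\int\nabla k_s(x)v\,d\pi-\ell(s)\Big|\les s^{-d-1}\int_{\#_s}|v|^2d\pi .
\end{equation}
At scales where the data are not small we use a cruder bound. By $\int k_s=0$, \eqref{test} and $\sqrt D\le s+D/s$,
\begin{equation}\label{crude}
\Big|\int(\eta_R-\eta_r)\nabla u\Big|\les r+\int_R^r\frac{D(s)}{s^2}\,ds\qquad(R\le r).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} and of Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\sc Step 1.} {\sc The stopping scale.} By hypothesis and \eqref{doubling}, $\beta(R_0)\le\eps_0R_0^2$. If $\beta(R)\le\eps_0R^2$, let $r:=R$. Otherwise, \eqref{doubling} provides $r\in(R,R_0]$ with $r^2\les\beta(r)\le\eps_0r^2$. In both cases Proposition \ref{prop:camp} applies and $\beta(r)/r\les\cQ$. Moreover,
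\begin{equation}\label{stop}
r\les\cQ\qquad\text{if }r>R.
\end{equation}

Let $a(s):=|h-c_s|$. We claim that $a(r)\les\sqrt{\beta(r)}$. If $r>R$, this follows from $a(r)\le r$. If $r=R$, then $\int\eta_Rd\mu\ge\frac12$ by \eqref{test}, and the claim follows from \eqref{defh} and \eqref{c3}. We now combine \eqref{c4} with Hardy's inequality $\int_0^\infty(s^{-1}\int_0^sg)^2ds\le4\int_0^\infty g^2$ and with Cauchy-Schwarz, for $g(t)=t^{-1}\sqrt{\beta(t)}\,\mathbf 1_{[r,R_0]}(t)$. This gives
\begin{equation}\label{hardy}
\int_r^{R_0}\frac{a(s)^2}{s^2}\,ds+\frac{a(R_0)^2}{R_0}\les\cQ .
\end{equation}

\medskip
{\sc Step 2.} {\sc The error at one scale.} Let $s\in[r,R_0]$. By \eqref{c3}, the right-hand side of \eqref{taylor} is $\les(\beta(s)+a(s)^2)/s$. Since $\int\Xi_s=0$,
\[
\int\Xi_s(x)v\,d\pi=\int\Xi_s(x)(y-x-c_s)\,d\pi+\Big(\int\Xi_s\,d(\mu-1)\Big)(c_s-h).
\]
For the first term we use \eqref{curl} at scale $s$, with \eqref{c1} and \eqref{datashift}. For the second one we use \eqref{test}. Inserting the result into \eqref{ode}, we obtain
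\begin{equation}\label{onescale}
|s\,m'(s)+\ell(s)|\les\frac{\beta(s)+a(s)^2}s+\beta(s)^{\frac16}D_*(20s)^{\frac13}.
\end{equation}

\medskip
{\sc Step 3.} {\sc Conclusion.} Integrate \eqref{onescale} against $ds/s$. By \eqref{linear}, \eqref{hardy} and \eqref{doubling},
\[
\Big|m(r)-m(R_0)-\int(\eta_r-\eta_{R_0})\nabla u\Big|\les\cP .
\]
By \eqref{test}, \eqref{c4} and \eqref{hardy},
\[
\Big|m(R_0)+h-\int\eta_{R_0}(x)(y-x)\,d\pi\Big|=|h|\,\Big|\int\eta_{R_0}\,d(\mu-1)\Big|\les\big(a(R_0)+|c_{R_0}|\big)\frac{\sqrt{\beta(\bR)}}{\bR}\les\cQ .
\]
Therefore
\[
|h-\hl|\les\cP+|m(r)|+\Big|\int(\eta_R-\eta_r)\nabla u\Big| .
\]
If $r=R$, the last two terms vanish. If $r>R$, they are $\les r+\cQ\les\cQ$ by \eqref{c2}, \eqref{c3}, \eqref{crude} and \eqref{stop}. This proves \eqref{weak}. Estimate \eqref{strong} follows from \eqref{weak}, \eqref{stop} and \eqref{c2} with $s=r$.
\end{proof}

To prove \eqref{Q}, note that Lemma \ref{lem:data}(i) gives
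\[
\beta(s)\les(s/\bR)^\gamma\beta(\bR)+s^\gamma\int_s^{\bR}D(t)\,t^{-\gamma-1}dt ,
\]
and use Fubini's theorem together with $\gamma>1$.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $E:=\bR^{-d}\int|x-y|^2d\pi$ and $R_0:=\bR/40$. We first show that
\begin{equation}\label{top}
\Big|\int\eta_{R_0}\nabla u-\int\eta_{R_0}(x)(y-x)\,d\pi\Big|\les\frac E{\bR}.
\end{equation}
For a unit vector $e$, let $\zeta$ solve $\Delta\zeta=\partial_e\eta_{R_0}$ in $B_{\bR}$ with $\nu\cdot\nabla\zeta=0$. By scaling, $|\nabla^2\zeta|\les\bR^{-d-1}$. The field $\eta_{R_0}e-\nabla\zeta$ is orthogonal to all gradients in $B_{\bR}$. This applies to $\nabla u$, and also to $y-x=y-\nabla\psi^*(y)$. Hence
\begin{align*}
\int\eta_{R_0}\partial_eu&=\int\nabla\zeta\cdot\nabla u=\int(\zeta(y)-\zeta(x))\,d\pi\\
&=\int\nabla\zeta(y)\cdot(y-x)\,d\pi+O(E/\bR)=\int\eta_{R_0}(y)\,e\cdot(y-x)\,d\pi+O(E/\bR).
\end{align*}
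Replacing $\eta_{R_0}(y)$ by $\eta_{R_0}(x)$ costs $O(E/\bR)$, which proves \eqref{top}.

Suppose that $E\ll\bR^2$. Then $D_\mu(B_{\bR})\les E$, and $|h_R|\le\bR/2$ by Lemma \ref{lem:mono}. Theorem \ref{thm:main} thus applies with $\bR/2$ in place of $\bR$ and with $D_*=0$. We conclude by \eqref{Q} and \eqref{top}. Otherwise $\bR\les E/\bR$. Since $|x-y|\le2\bR$ on $\spt\pi$, estimate \eqref{eq:cor} then follows from \eqref{top} and from \eqref{crude} with $h=0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We may assume that $\beta_1>0$. Let $\cS:=\{2^jR: j\ge1,\ 2^jR\le cR_0\}$, where $c>0$ is a small constant. Since $R\ll\bR$ and the rates are doubling, it suffices to give one example with $|\hl|\ges\sum_{\cS}\beta_1(s)/s$ and one with $|\hl|\ges\sum_{\cS}\beta_1(s)^{1/6}\beta_2(s)^{1/3}$.

Let $\zeta$ be the first component of $\int_R^{R_0}k_s\,ds/s$. When $h=0$, \eqref{linear} shows that
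\[
e_1\cdot\hl=\int H\,d\pi,\qquad H(x,y):=\eta_{R_0}(x)(y_1-x_1)+\zeta(y)-\zeta(x).
\]
Let $Z(x):=x_1/(|\partial B_1||x|^d)$, which is the first component of $\int_0^\infty k_s\,ds/s$. Then
\begin{equation}\label{Z}
|\nabla^j(\zeta-Z)|\les R_0^{1-d-j}\qquad\text{for }|x|\ge R,\ j\le3 .
\end{equation}

\medskip
{\sc Step 1.} {\sc The quadratic term.} Since $\partial_1^2Z(e_1)>0$, we can fix $\varphi\in C_c^\infty(B_{1/4}(e_1))$ with $I:=\int\nabla\varphi\cdot\nabla^2Z\,\nabla\varphi>0$. Indeed, it suffices to take $\varphi$ supported near $e_1$ and rapidly oscillating in $x_1$. Put
\[
W(y):=\sum_{s\in\cS}\sqrt{\beta_1(s)}\,\nabla\varphi(y/s),\qquad\pi:=(\id+W,\id)_\#dy .
\]
The summands have disjoint supports outside $B_R$, and $|\nabla W|$ is small. Hence $\id+W$ is the gradient of a convex function. We have $\lambda=dy$, and using $\pi$ in \eqref{defD} gives the required bounds on the data.

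Expand $H(y+W,y)$ in $W$. The linear part is $-\eta_{R_0}W_1-\nabla\zeta\cdot W$. Since $W$ is a gradient, $\int\nabla\zeta\cdot W=\int(\eta_R-\eta_{R_0})W_1$. The linear part thus integrates to $-\int\eta_RW_1=0$. By \eqref{Z}, the remainder is
\[
\int H\,d\pi=-\frac12\sum_{s\in\cS}\frac{\beta_1(s)}s\Big(I+O(c^{d+1})+O\big(\sqrt{\beta_1(s)}/s\big)\Big),
\]
and the bracket is at least $I/2$.

\medskip
{\sc Step 2.} {\sc The interaction term.} For $s\in\cS$, divide $[s,2s)$ into intervals of equal length $\ell_s\sim\sqrt{\beta_1(s)}$, and put $\delta_s:=\frac14\ell_s(\beta_2(s)/\beta_1(s))^{1/3}$. Write $z=(z_1,\hat z)$. We define $\pi^\pm$ as images of the Lebesgue measure under maps $z\mapsto(x,y)$ with $\hat x=\hat y=\hat z$.

If $z_1$ lies in none of the intervals, let $x_1=y_1=z_1$. If it lies in $[a,a+\ell_s)$, with midpoint $m$, let
\[
(x_1,y_1):=\begin{cases}
(a,z_1)&\text{if }z_1\le m-\delta_s,\\
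(a,m)\text{ or }(a+\ell_s,m)&\text{if }|z_1-m|<\delta_s,\\
(a+\ell_s,z_1)&\text{if }z_1\ge m+\delta_s.
\end{cases}
\]
For $\pi^-$ we always take the first option in the middle line. For $\pi^+$ we take the second one exactly when $|\hat z|\le s/2$. In both cases $(x_1,y_1)$ stays on a fixed monotone curve, so the supports are cyclically monotone.

In the slab $s\le z_1<2s$ we have $|x-z|+|y-z|\les\ell_s$, and the mean of $|y-z|^2$ is $\les\delta_s^3/\ell_s\sim\beta_2(s)$. Since the rates are nondecreasing, the required bounds on $\bE$, $D_\mu$ and $D_\lambda$ follow.

For $x_1,y_1\in[s,2s]$ and $|\hat x|\le s/2$ we have $-\partial_1Z(x)\ges s^{-d}$. By \eqref{Z}, $\partial_{x_1}H\ges s^{-d}$ there if $c$ is small. Passing from $\pi^-$ to $\pi^+$ increases $x_1$ by $\ell_s$ on a set of mass $\sim s^d\delta_s/\ell_s$. Therefore
\[
\int H\,d\pi^+-\int H\,d\pi^-\ges\sum_{s\in\cS}\delta_s\sim\sum_{s\in\cS}\beta_1(s)^{\frac16}\beta_2(s)^{\frac13},
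\]
and one of the two couplings has the desired property.
\end{proof}

\section{Averaged bounds and the bipartite matching problem}

We now work in the periodic setting, with $\gamma=\frac32$. By Kantorovich duality on the torus (see \cite{CE}), we may choose $\psi$ such that $\phi$ is periodic. Then $V$ is periodic with mean zero, and $|y-x|\les L$ on $\Gamma$. In this section an exponent $C$ depends only on $d$ and may change from line to line.

\subsection{The local scale}

Fix $\eps_2>0$ small compared to $\eps_0$. Let $\rho_\mu(z)$ be the smallest $\rho\ge1$ such that
\[
D_\mu(B_s(z))\le\eps_2\,\rho^{2-\alpha}s^\alpha\qquad\text{for all }s\ge\rho .
\]
Clearly $\rho_\mu\les A_\mu$. Using $B_s(z)\subset B_{2s}(z')$ for $s\ge|z-z'|$, we find
\begin{equation}\label{slow}
\rho_\mu(z)\le\max\{2^{d+1}\rho_\mu(z'),|z-z'|\}.
\end{equation}
By Lemma \ref{lem:data}, $\mu(B_{\rho/2}(z))\sim\rho^d$ for $\rho\ge\rho_\mu(z)$. In particular $\mu(B_1(z))\les\rho_\mu(z)^d$. The same lemma gives
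\begin{equation}\label{test2}
\Big|\int\zeta\,d(\mu-1)\Big|\les\rho_\mu(z)^Cs^{d+1+\frac\alpha2}\sup|\nabla^2\zeta|\qquad\text{for }s\ge1,\ \zeta\in C^2_c(B_s(z)).
\end{equation}
As in \eqref{linear}, $U_{\mu,R}(z)=-\int_R^\infty\int k_s(x-z)\,d(\mu-1)\,ds/s$. Hence, for $R\ge1$,
\begin{equation}\label{U1}
|U_{\mu,R}(z)-U_\mu(z)|+R\sup_{B_R(z)}|\nabla U_{\mu,R}|\les\rho_\mu(z)^CR^{\frac\alpha2}.
\end{equation}
Taking $R=1+|z-z'|$, we deduce
\begin{equation}\label{U2}
|U_\mu(z)-U_\mu(z')|\les(\rho_\mu(z)+\rho_\mu(z'))^C(1+|z-z'|)^{\frac\alpha2}.
\end{equation}
All of this also holds for $\lambda$. Now put $V_r:=\eta_r*V$ and
\begin{gather*}
h(z):=V_1(z),\qquad\rho(z):=\max\{\rho_\mu(z),\rho_\lambda(z+h(z))\},\\
e(z):=h(z)-U_\mu(z)+U_\lambda(z+h(z)).
\end{gather*}
We apply Proposition \ref{prop:camp} around $z$, with $h=h(z)$, $r=\rho(z)$ and $\bR$ arbitrarily large. For large $\bR$ we have $\beta(s)\le3\eps_2\rho(z)^{2-\alpha}s^\alpha$ for $s\ge\rho(z)$. We obtain
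\begin{equation}\label{F1}
|y-x-h(z)|\le\tfrac12\rho(z)\qquad\text{for }(x,y)\in\Gamma,\ x\in B_{\rho(z)}(z),
\end{equation}
and, for all $s\ge1$,
\begin{equation}\label{F2}
\fint_{B_{10s}(z)}|V-h(z)|^2+s^{-d}\int_{\#_s+(z,z)}|y-x-h(z)|^2d\pi\les\rho(z)^Cs^\alpha .
\end{equation}
Here the case $s<\rho(z)$ follows from the case $s=\rho(z)$.

\begin{lemma}\label{lem:rho}
For every $q\ge1$, $\ \fint_{Q_L}\rho^q\les\fint_{Q_L}(\rho_\mu^{q+2d}+\rho_\lambda^{q+2d})$.
\end{lemma}

\begin{proof}
Let $g(x,y):=\rho_\mu(x)+\rho_\lambda(y)$. If $(x,y)\in\spt\pi$ and $|x-z|<\rho(z)/2$, then $|y-z-h(z)|<\rho(z)$ by \eqref{F1}. Thus $\rho(z)\le2^{d+1}g(x,y)$ by \eqref{slow}. Such pairs have mass $\ges1$, so
\[
\rho(z)^q\les\int\mathbf 1_{\{|x-z|\le2^{d}g\}}\,g^q\,d\pi .
\]
Integrating in $z$ and using periodicity, we get
\[
\int_{Q_L}\rho^q\les\int_{Q_L}\rho_\mu^{q+d}\,d\mu+\int_{Q_L}\rho_\lambda^{q+d}\,d\lambda .
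\]
Finally, \eqref{slow} gives $\int_{Q_L}\rho_\mu^{q+d}d\mu\les\int_{Q_L}\rho_\mu(z)^{q+d}\mu(B_1(z))\,dz\les\int_{Q_L}\rho_\mu^{q+2d}$, and likewise for $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:av}}

For a periodic vector-valued measure $F$, put
\[
\cK_rF(z):=\int_r^\infty\int\nabla k_s(x-z)\,dF(x)\,\frac{ds}s=\nabla\Delta^{-1}\nabla\cdot(\eta_r*F)(z).
\]
The inner integral decays rapidly for $s\gg L$, because $\int\nabla k_s=0$. By Calder\'on-Zygmund theory on the torus, $\cK_r$ is bounded on $L^p(Q_L)$ for $1<p<\infty$, uniformly in $r$ and $L$. All norms below are taken over $Q_L$.

\begin{lemma}\label{lem:CZ}
Let $b$ be periodic. If $|\int\zeta\cdot dF|\le b(z)\,r^{d+2}\sup|\nabla^2\zeta|$ for all $z$ and all $\zeta\in C_c^2(B_r(z))^d$, then $\|\cK_rF\|_{L^p}\les\|b\|_{L^p}$.
\end{lemma}

\begin{proof}
Let $g$ be smooth and periodic, and put $\tilde g:=\cK_rg$. For $j=1,2$, differentiating the kernel gives $r^j|\nabla^j\tilde g|\les Mg(z)$ in $B_r(z)$. Therefore
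\[
\int_{Q_L}g\cdot\cK_rF=\int_{Q_L}\int\eta_r(x-z)\,\tilde g(x)\cdot dF(x)\,dz\les\int_{Q_L}b\,(|\tilde g|+Mg)\les\|b\|_{L^p}\|g\|_{L^{p'}} .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:e}
For $1<p<\infty$, $\ \|e\|_{L^p}\les\|\rho^C\|_{L^p}$.
\end{proposition}

\begin{proof}
Integrate \eqref{taylor}, centered at $z$, over $s\ge1$. By \eqref{F2} and $\alpha<1$,
\[
U_\mu(z)-U_\lambda(z+h(z))=\int_1^\infty\int\nabla k_s(x-z)(y-x-h(z))\,d\pi\,\frac{ds}s+O(\rho(z)^C).
\]
Let $F_0$ be the first marginal of $(y-x-V_1(x))\,\pi$. For $r=1,2,4,\dots$ let $W_r:=V_r-V_{2r}$. Then $V_1=\sum_rW_r$, since $V$ has mean zero. Write $y-x-h(z)=(y-x-V_1(x))+(V_1(x)-V_1(z))$ and $\mu=1+(\mu-1)$. The integral above becomes
\begin{equation}\label{para}
\cK_1F_0(z)+\cK_1V_1(z)+\sum_r\cK_1\big[(W_r-W_r(z))(\mu-1)\big](z).
\end{equation}
By \eqref{F2},
\begin{equation}\label{Wr}
\sup_{B_r(z)}|V_r-h(z)|+\sum_{j\le2}r^j\sup_{B_r(z)}|\nabla^jW_r|\les\rho(z)^Cr^{\frac\alpha2}.
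\end{equation}
Since $V_1$ is the gradient of a periodic function, $\cK_1V_1(z)=\eta*V_1(z)=h(z)+O(\rho(z)^C)$. By \eqref{F1} and \eqref{Wr}, $|F_0|(B_1(z))\les\rho(z)^C$. Hence Lemma \ref{lem:CZ} gives $\|\cK_1F_0\|_{L^p}\les\|\rho^C\|_{L^p}$.

We split the term of index $r$ in \eqref{para} as
\[
(\cK_1-\cK_r)\big[(W_r-W_r(z))(\mu-1)\big](z)-\cK_r\big[W_r(z)(\mu-1)\big](z)+\cK_r\big[W_r(\mu-1)\big](z).
\]
For $s\le r$, the test function $\nabla k_s(\cdot-z)(W_r-W_r(z))$ has second derivatives $\les\rho(z)^Cs^{-d-1}r^{\alpha/2-1}$. By \eqref{test2} and \eqref{Wr}, the first two pieces are therefore
\[
\les\rho(z)^C\Big(\int_1^rs^{\frac\alpha2}r^{\frac\alpha2-1}\frac{ds}s+\int_r^\infty r^{\frac\alpha2}s^{\frac\alpha2-1}\frac{ds}s\Big)\les\rho(z)^Cr^{\alpha-1}.
\]
The same two estimates show that $W_r(\mu-1)$ satisfies the hypothesis of Lemma \ref{lem:CZ} with $b\les\rho^Cr^{\alpha-1}$. The term of index $r$ thus has $L^p$ norm $\les r^{\alpha-1}\|\rho^C\|_{L^p}$, and this is summable over dyadic $r$.
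\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:av}]
Let $(x,y)\in\spt\pi$ and $z\in B_1(x)$. By \eqref{F1}, \eqref{U2} and \eqref{slow},
\[
|y-x-U_\mu(x)+U_\lambda(y)|\les|e(z)|+\rho(z)^C .
\]
Take the $p$-th power, average over $z$ and integrate against $\pi$. The left-hand side in the theorem is then $\les\fint_{Q_L}(|e|+\rho^C)^p\rho^d$. We conclude by Cauchy-Schwarz, Proposition \ref{prop:e} with exponent $2p$, and Lemma \ref{lem:rho}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:match}}

We write $\cO(t)$ for a random quantity whose $p$-th moment is $\les t^p$ for every $p<\infty$. We use the following classical bound: the empirical measure $\mu_m$ of $m$ independent uniform points in the unit cube satisfies
\[
\EE\,W_p^p(\mu_m,1)\les\log^{p/2}(1+m)\,m^{-p/d}\qquad\text{for every }1\le p<\infty .
\]
See \cite{AKT,TY} for $d=2$ and \cite{GT} for $d\ge3$.

For $1\le s\le L/2$, condition on the number of points in the cube circumscribed to $B_s$. Lemma \ref{lem:data}(iv) then gives $D_\mu(B_s)=\cO(\log(2+s))$. For $s>L/2$ the same bound follows from $D_\mu(B_s)\les L^{-d}W_{Q_L}^2(\mu,1)$. Summing over dyadic $s$, we get $A_\mu(z)+A_\lambda(z)=\cO(1)$ for every $\alpha>0$.

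\begin{proof}[Proof of Theorem \ref{thm:match}(i)]
The first estimate follows from Theorem \ref{thm:av}. Next, $U_\mu(0)=\sum_i\Theta(X_i)$, where $\Theta$ is odd and $|\Theta(x)|\les(1+|x|)^{1-d}$ in $Q_L$. For $d\ge3$, Rosenthal's inequality gives $U_\mu(z)=\cO(1)$, as in \cite{GH}. By \eqref{U2} and \eqref{slow},
\[
\int_{Q_L}|U_\mu|^pd\mu\les\int_{Q_L}(|U_\mu|+\rho_\mu^C)^p\rho_\mu^d .
\]
The same holds for $\lambda$, and the second estimate follows.
\end{proof}

For (ii), let $\alpha<\frac16$. Choose $\phi$ measurably and covariantly under translations, for instance from the solution of the finite dual problem with least Euclidean norm. Then $\rho$ and $e$ are stationary. By Lemma \ref{lem:rho} and Proposition \ref{prop:e}, $\rho(z)+|e(z)|=\cO(1)$. From now on, $h:=h(0)$.

For $s\ge1$, let $\Lambda_s:=\sup\{|y-x-h|:(x,y)\in\Gamma,\ x\in B_s\}$. Cover $B_s$ by $\les s^d$ unit balls with centers $z\in B_s$. By \eqref{F2}, $|h(z)-h|\les(\rho(z)+\rho(0))^Cs^{\alpha/2}$. Since $\rho$ has moments of every order, its maximum over the centers is $\cO(s^{\epsilon})$ for every $\epsilon>0$. With \eqref{F1} we obtain
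\begin{equation}\label{Lambda}
\Lambda_s=\cO(s^\alpha).
\end{equation}
Since $V$ has mean zero, this also gives $\sup_\Gamma|y-x|+|h|=\cO(L^\alpha)$.

\begin{lemma}\label{lem:random}
Consider one of the following two cases:
\begin{itemize}
\item[(a)] $1\le s\le L/4$, $O=B_s$, $\xi\in C_c^\infty(B_s)^d$ and $h_O=h$;
\item[(b)] $s=L$, $O=Q_L$, $\xi$ is smooth and periodic, and $h_O=0$.
\end{itemize}
If $\nabla\cdot\xi=0$ and $s^j|\nabla^j\xi|\le1$ for $j\le2$, then
\[
\EE\Big|\int_{O\times\R^d}\xi(x)\cdot(y-x-h_O)\,d\pi\Big|\les s^{d+\alpha-\kappa_d}.
\]
\end{lemma}

\begin{proof}
Let $I:=\{i:X_i\in O\}$, so that $m:=|I|=\cO(s^d)$. Let $\cF$ be generated by $\lambda$, $I$ and $(X_i)_{i\notin I}$. Given $\cF$, the points $X=(X_i)_{i\in I}$ are independent and uniform in $O$. Put $\hat h:=\EE[h_O\,|\,\cF]$.

\medskip
{\sc Step 1.} {\sc Freezing the shift.} We claim that $h_O-\hat h=\cO(s^{\alpha/2})$. Only case (a) needs a proof. Resample $X$, and mark the resulting objects with a prime. By the definition of $e$,
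\[
h-h'=e(0)-e'(0)+U_\mu(0)-U_{\mu'}(0)-\big(U_\lambda(h)-U_\lambda(h')\big).
\]
The sum $\sum_i(\Theta\mathbf 1_{B_s})(X_i)$ has independent, bounded and centered terms, and its variance is $\les\log(2+s)$. The same is true for the resampled points, so $U_\mu(0)-U_{\mu'}(0)=\cO(s^{\alpha/2})$. Using \eqref{U2} for $\lambda$, we get
\[
|h-h'|\le\cO(s^{\alpha/2})+\cO(1)(1+|h-h'|)^{\alpha/2}.
\]
Young's inequality gives $h-h'=\cO(s^{\alpha/2})$, and the claim follows from Jensen's inequality.

In case (a) we have $\int\xi=0$, so \eqref{test2} gives $(h-\hat h)\cdot\int\xi\,d\mu=\cO(s^{d-1+\alpha})$. In both cases it therefore suffices to estimate
\[
G:=\int_{O\times\R^d}\xi(x)\cdot(y-x-\hat h)\,d\pi .
\]
By \eqref{Lambda}, $\Lambda:=\sup\{|y-x-\hat h|:(x,y)\in\Gamma,\ x\in O\}=\cO(s^\alpha)$.

\medskip
{\sc Step 2.} {\sc Two variations of the cost.} Condition on $\cF$, and let
\[
F(X):=\tfrac12W^2(\mu,\lambda)+\hat h\cdot\sum_{i\in I}X_i ,
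\]
where $W$ is the Wasserstein distance on the torus. Let $X'$ differ from $X$ only in its $i$-th point. The potentials for $X$ are admissible in the dual problem for $X'$. Hence
\[
F(X)-F(X')\le\phi(X_i')-\phi(X_i)-\hat h\cdot(X_i'-X_i).
\]
Since $|\nabla\phi-\hat h|\le\Lambda$ in $O$, and by symmetry,
\begin{equation}\label{lip}
|F(X)-F(X')|\le(\Lambda(X)+\Lambda(X'))\,|X_i-X_i'| .
\end{equation}
In case (b), distances are measured on the torus.

Let $\Phi_t$ be the flow of $\xi$, acting on each point of $X$. Keeping the matching fixed while the points move, we find
\[
F(\Phi_tX)\le F(X)-tG+t^2m(1+\Lambda)\qquad\text{for all }t\in\R .
\]
Using both signs of $t$, we obtain for $t>0$
\begin{equation}\label{G}
|G|\le\frac1t\sum_\pm|F(\Phi_{\pm t}X)-F(X)|+t\,m(1+\Lambda).
\end{equation}

\medskip
{\sc Step 3.} {\sc The increments.} Norms are taken in $L^2$, conditionally on $\cF$. Let $F=\sum_{S\subset I}F_S$ be the Hoeffding decomposition \cite{ES}. Its terms are orthogonal, $F_S$ depends only on $(X_i)_{i\in S}$, and
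\[
\sum_S|S|\,\|F_S\|^2=\frac12\sum_{i\in I}\|F(X)-F(X^{(i)})\|^2 ,
\]
where $X^{(i)}$ is obtained by resampling $X_i$.

Let $T_i$ denote composition with $\Phi_{\pm t}$ in the $i$-th variable, and let $T:=\prod_iT_i$. The flow preserves the uniform measure on $O$. Hence each $T_i$ is unitary and commutes with the decomposition. In particular,
\[
\|(T-1)F_S\|\le\min\Big\{2\|F_S\|,\ \sum_{i\in S}\|(T_i-1)F_S\|\Big\}.
\]
Use the first bound if $|S|>s/t$, and the second one with Cauchy-Schwarz otherwise. By \eqref{lip},
\[
\|(T-1)F\|^2\le\frac{4t}s\sum_S|S|\,\|F_S\|^2+\frac st\sum_{i\in I}\|(T_i-1)F\|^2\les st\,m\,\|\Lambda\|^2 .
\]
Insert this into \eqref{G} and take expectations:
\[
\EE|G|\les s^\alpha\big((s^{d+1}/t)^{\frac12}+ts^d\big).
\]
The choice $t=s^{-(d-1)/3}$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:match}(ii)]
As $s\to\infty$, the function $m(s)$ in \eqref{ode} converges to $J-h$, where $J:=\frac1n\int_{Q_L\times\R^d}(y-x)\,d\pi$. Integrating \eqref{ode} and using \eqref{taylor} and \eqref{F2}, we find
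\[
m(R)+h-U_{\mu,R}(0)+U_{\lambda,R}(h)=J+\int_R^\infty\int\Xi_s(x)(y-x-h)\,d\pi\,\frac{ds}s+\cO(R^{\alpha-1}).
\]
Lemma \ref{lem:random}(b) with a constant field gives $\EE|J|\les L^{\alpha-\kappa_d}$. For $s\le L/4$, the inner integral has mean absolute value $\les s^{\alpha-\kappa_d}$ by Lemma \ref{lem:random}(a).

For $s>L/4$, the periodization of $\Xi_s$ has divergence-free rows. Since $\int\Xi_s=0$, Poisson summation bounds its $j$-th derivatives by a multiple of $L^{1-d-j}/s$. By Lemma \ref{lem:random}(b), \eqref{test2} and $h=\cO(L^\alpha)$, the inner integral has mean absolute value $\les L^{1+\alpha-\kappa_d}/s+L^\alpha s^{\alpha/2-1}$. Since $R\le L$ and $2\alpha<\kappa_d$, we conclude that
\[
\EE\big|m(R)+h-U_{\mu,R}(0)+U_{\lambda,R}(h)\big|\les R^{2\alpha-\kappa_d}.
\]

It remains to pass from $h$ to $h_R$ on the event $\{\int\eta_Rd\mu>0\}$. There $|h_R-h|\le\Lambda_R=\cO(R^\alpha)$ and $m(R)=(h_R-h)\int\eta_Rd\mu$. By \eqref{test2}, $m(R)+h=h_R+\cO(R^{2\alpha-1})$. By \eqref{slow}, $\rho_\lambda\les\rho(0)+\Lambda_R$ on the segment $[h,h_R]$. Thus \eqref{U1} gives $U_{\lambda,R}(h)-U_{\lambda,R}(h_R)=\cO(R^{C\alpha-1})$. Choosing $\alpha$ small in terms of $\delta$ concludes the proof.
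\end{proof}

\end{document}
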